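# Minimax Optimal Contract Design Against Adversarial Agents in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax regret of online contract design when the agent may change adversarially in every round. For $m+1$ outcomes, we give a polynomial-time algorithm with regret $O(\sqrt m\,T^{\frac{m+1}{m+2}}(\log T)^{\frac1{m+2}})$ over $T$ rounds. For every fixed $m$, this is optimal up to the logarithmic factor, even against a single fixed agent. The best exponent previously available in this setting was, to our knowledge, $\frac{2m}{2m+1}$, which comes from a fixed discretization of the contracts. Our algorithm adapts an idea from multivariate convex regression: a convex function is nearly affine on a small, unknown family of simplices, and one convex program can exploit this family without finding it.

## 1 Introduction and Main Results

We study repeated contract design with hidden actions. A task has outcomes $0,1,\dots,m$, whose values $v\in[0,1]^{m+1}$ are known to a principal. A *contract* is a vector of payments $f\in[0,1]^{m+1}$. An *agent* has an arbitrary set of actions $(p,c)$, where $p$ is a distribution on outcomes and $c$ is a cost. When offered $f$, the agent takes an action maximizing $\langle p,f\rangle-c$. We assume that a maximizer exists, and ties may be broken arbitrarily. Each round $t=1,\dots,T$ has three steps:

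1. Nature, which has seen the past, secretly selects an agent or a distribution over agents.
2. The principal posts a contract $f_t$.
3. The agent acts. The principal observes only the outcome $o_t$, and earns $v(o_t)-f_t(o_t)$.

Let $p_t(f)$ be the law of the outcome in round $t$ if $f$ is posted. The regret is
$$
\mathcal R_T:=\sup_{f\in[0,1]^{m+1}}\sum_{t=1}^T\langle p_t(f),v-f\rangle-\sum_{t=1}^T\big(v(o_t)-f_t(o_t)\big).
$$
We seek an algorithm whose worst-case regret is optimal up to logarithmic factors. We call it *efficient* if it uses $\mathrm{poly}(T,m)$ arithmetic operations. Note that $m$ counts the outcomes other than the reference outcome $0$, so a task with only success and failure has $m=1$.

The hidden-action model is classical in economics [Hol79, GH83], and [DFT24] surveys its algorithmic side. Its bandit version was introduced by Ho, Slivkins and Vaughan [HSV16]. Later work obtained guarantees under restrictions on the agent, such as stochastic dominance conditions or a small number of actions [CDK22, BCMG24, CCDH24]. The unrestricted problem is difficult because the principal's expected payoff is neither concave nor continuous in $f$.

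The natural approach is to fix a finite set of contracts and run a multi-armed bandit algorithm on it. Zhu, Bates, Yang, Wang, Jiao and Jordan [ZBY+23] constructed such a set. For i.i.d. agents and contracts in $[0,1]^m$, they obtained the regret bounds
$$
\tilde O\big(\sqrt m\,T^{1-\frac1{2m+1}}\big)\qquad\text{and}\qquad\Omega\big(T^{1-\frac1{m+2}}\big),
$$
and left the gap open. In terms of the number of rounds needed for average regret $\epsilon$, the gap is between $\epsilon^{-(2m+1)}$ and $\epsilon^{-(m+2)}$. Their discretization does not depend on the agent, so it can also be used against an adversary, together with Exp3 [ACFS02].

We also recall a 2026 preprint of Ai, Simchi-Levi and Zhong that closes the gap for i.i.d. agents, by passing to payment differences and parametrizing the agents' fixed monotone response map. We cite it from memory and have not checked its statement. We claim no priority for the i.i.d. rate or for this change of coordinates. Against an adversary there is no fixed response map to learn, and we know of no improvement on the exponent $\frac{2m}{2m+1}$.

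Our main result is that adversarial agents are no harder than a single agent, up to a fractional power of a logarithm. Below, $C$ denotes an absolute constant, and $c(m),C(m)$ denote positive constants that depend only on $m$.

**Theorem 1.** *Let $m\ge1$, $T\ge2$ and $\delta\in(0,1/2]$. There is an efficient algorithm such that, against every strategy of nature, with probability at least $1-\delta$,*
$$
\mathcal R_T\le C\sqrt m\;T^{\frac{m+1}{m+2}}\,\log(T/\delta)^{\frac1{m+2}}.
$$

**Theorem 2.** *Let $m,T\ge 1$ and $v=(0,1,\dots,1)$. For every algorithm there is an agent which, when used in all rounds, forces*
$$
\mathbb E\,\mathcal R_T\ge c(m)\,T^{\frac{m+1}{m+2}}.
$$

Taking $\delta=1/T$ in Theorem 1, we see that the minimax exponent is exactly $\frac{m+1}{m+2}$. The exponent in Theorem 2 is that of [ZBY+23]. We include a short proof because conventions for counting outcomes differ.

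A better choice of discretization would not give Theorem 1.

**Proposition 3.** *Let $m\ge2$, $v=(0,1,\dots,1)$ and $\epsilon\le c(m)$. A set of contracts that contains an $\epsilon$-optimal contract for every agent has at least $c(m)\,\epsilon^{-(2m-1)}$ elements.*

Thus, for any fixed set $D$ with discretization error $\epsilon$, the usual guarantee $\epsilon T+\sqrt{|D|T}$ is at least of order $T^{2m/(2m+1)}$.

We get around this obstacle with the idea behind the convex regression estimator of Kur and Putterman [KP22]. A Lipschitz convex function on a bounded domain in $\mathbb R^d$ is affine up to error $h$ on about $h^{-d/2}$ simplices, which depend on the function. Their estimator never identifies these simplices. It solves a convex program involving all simplices on a polynomial-size point set, and the good simplices appear only in the analysis.

In our problem, the convex function is the agent's utility as a function of the contract. The relevant accuracy is $h=\epsilon^2$, so each agent has only about $\epsilon^{-m}$ important contracts, namely the vertices of its simplices. We solve a convex program that rounds candidate contracts fractionally over all simplices of a fine grid. Its solution performs as well, on average, as if the current agent's simplices were known.

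Theorem 1 is proved in Section 2, with three steps deferred to Appendix A. Theorem 2 and Proposition 3 are proved in Appendices B and C. We close this section with some extensions and limitations.

**Remark 4.**

1. Suppose that each round has a context, and the benchmark is the best of $M$ policies mapping contexts to contracts. Theorem 6 and Lemma 7 below give the bound of Theorem 1 with $\log(3M/\delta)$ in place of $\log(T/\delta)$.
2. Theorem 6 also covers posting prices in $[0,1]^m$ for $m$ goods, when adversarial buyers have arbitrary valuations over bundles and the purchased bundle is observed. Take $z$ to be the price vector and $-Y$ the bundle, both divided by $\sqrt m$, and $\kappa=0$. The regret is $O(m\,T^{\frac{m+1}{m+2}}(\log T)^{\frac1{m+2}})$, which for $m=1$ is the bound of Kleinberg and Leighton [KL03].
3. We do not remove the factor $(\log T)^{1/(m+2)}$, and we do not determine the dependence of the leading constant on $m$. The running time has an absolute exponent, but that exponent is large.

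## 2 Proposed Algorithm of Theorem 1

### 2.1 Notations and preliminaries

We write $|\cdot|$ for the Euclidean norm and $B_d$ for the unit ball. An *$h$-net* of $K$ is a subset of $K$ within distance $h$ of every point of $K$. A map $g$ is *monotone* if $\langle g(z)-g(z'),z-z'\rangle\ge0$ for all $z,z'$ in its domain. We use the minimax theorem only for continuous bi-affine functions on compact convex sets in finite dimension.

Monotonicity is the only property of the agents that we need, so we work in the following model.

**Definition 5.** A *monotone bandit problem* consists of a known compact convex set $K\subset B_d$ containing $0$, and a known $1$-Lipschitz function $\kappa:K\to\mathbb R$ with $\kappa(0)=0$. In round $t$, nature secretly chooses, for each $z\in K$, the law of a random vector $Y\in B_d$. The means $g_t(z)$ must form a monotone map. The learner picks $Z_t\in K$, observes $Y_t$ drawn from the law at $Z_t$, and earns
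$$
X_t:=-\langle Y_t,Z_t\rangle-\kappa(Z_t)\in[-2,2].
$$

The mean reward is $r_t(z):=-\langle g_t(z),z\rangle-\kappa(z)$. We allow the benchmark to break ties in its own favor, by setting
$$
r_t^+(x):=\max\big\{-\langle a,x\rangle-\kappa(x):\ a\in B_d,\ \ \langle g_t(z)-a,z-x\rangle\ge0\ \ \forall z\in K\big\}.\tag{1}
$$
We also assume that, in each round, $M$ *experts* recommend points $x_{t,1},\dots,x_{t,M}\in K$ before the learner moves.

**Theorem 6.** *Let $L\ge\log(3M/\delta)$, and set*
$$
\epsilon_0:=(L/T)^{\frac1{d+2}},\qquad\epsilon:=14\epsilon_0,\qquad h:=\epsilon^2.
$$
*Assume that $\epsilon\le1$, and let $\Gamma$ be a finite $h$-net of $K$. Algorithm 1 below uses $\mathrm{poly}(M,|\Gamma|,d,1/h)$ operations per round. With probability at least $1-\delta$, for every expert $i$ and every sequence $x_t^*\in K$ with $|x_t^*-x_{t,i}|\le h$,*
$$
\sum_{t=1}^T r_t^+(x_t^*)-\sum_{t=1}^TX_t\le C\epsilon_0T.
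$$

The next lemma places contract design in this model.

**Lemma 7.** *There is a monotone bandit problem with $d=m$, a map $f\mapsto z(f)$ from contracts onto $K$, and a constant $\beta$ with the following properties. Each $z\in K$ can be played by posting a contract, and the principal then earns $\beta+2\sqrt m\,X_t$. Every contract $f$ satisfies*
$$
\langle p_t(f),v-f\rangle\le\beta+2\sqrt m\;r_t^+(z(f)).
$$
*For each $h\le1$, the set $K$ has an explicit $h$-net with at most $(5/h)^m$ points.*

*Proof.* Let $x(f):=(f(j)-f(0))_{j=1}^m$ and $\kappa_0(x):=\max(0,-x_1,\dots,-x_m)$. Define
$$
z(f):=\frac{x(f)-x(v)}{2\sqrt m},\qquad\kappa(z(f)):=\frac{\kappa_0(x(f))-\kappa_0(x(v))}{2\sqrt m},
$$
and let $K$ be the image of $[0,1]^{m+1}$ under $z(\cdot)$. Then $K$ and $\kappa$ are as in Definition 5.

Every contract has $f(0)\ge\kappa_0(x(f))$. Subtracting its smallest payment from all its payments gives equality and leaves $z(f)$ unchanged. To play $z$, we post this normalized contract. We set $Y=e_o$ if the outcome is $o\ge1$, and $Y=0$ if $o=0$. With $\beta:=v(0)-\kappa_0(x(v))$, we have
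$$
v(o)-f(o)=v(0)-f(0)-2\sqrt m\,\langle Y,z(f)\rangle\le\beta+2\sqrt m\,\big(-\langle Y,z(f)\rangle-\kappa(z(f))\big),
$$
with equality for normalized contracts.

Suppose that $(p,c)$ and $(p',c')$ are best responses of one agent to $f$ and $f'$. Adding the two optimality inequalities gives $\langle p-p',f-f'\rangle\ge0$. The coordinates of $p-p'$ sum to zero, so
$$
\sum_{j\ge1}(p_j-p'_j)\big(z_j(f)-z_j(f')\big)\ge0.
$$
This inequality survives averaging over agents and over ties. Hence $g_t$ is monotone, and $a=(p_t(f)_j)_{j\ge1}$ is allowed in (1) at $x=z(f)$.

For the net, take the image of the contracts whose payments are multiples of $1/n$, where $n=\lceil1/h\rceil$. It has at most $(2n+1)^m\le(5/h)^m$ points. ∎

### 2.2 Proof of Theorem 1

Most of the work is to prove Theorem 6. Throughout, we put
$$
N:=(d+2)(7/\epsilon)^d,\qquad\mathcal G:=\{g:\Gamma\to B_d\ \text{monotone}\}.
$$
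We start from a simplicial approximation theorem, proved in Appendix A.1.

**Theorem 8.** *For every $g\in\mathcal G$ there is a set $\mathcal Z\subset\Gamma$ of at most $N$ points with the following property. For every $y\in K$ there is a probability measure $\pi$, supported on the vertices of a simplex with vertices in $\mathcal Z$, such that for $z\sim\pi$,*
$$
|\mathbb Ez-y|\le8h,\qquad\mathbb E|z-y|^2\le15h,\qquad\mathbb E\langle g(z),z-y\rangle\le6h.\tag{2}
$$

If $g$ is a subgradient of a convex function $U$, the last inequality gives $\mathbb EU(z)-U(y)\le6h$. So Theorem 8 is a form, for gradients, of the approximation by about $h^{-d/2}$ simplices used in [KP22].

Suppose for a moment that we were given these simplices for the current agent. We could replace a recommendation $x$ by the slightly shifted point $y=(1-\epsilon)x$, and then play a random vertex $z$ of the simplex of $y$. Such a shift is a standard way to protect against small changes in incentives [DRT21, ZBY+23]. By monotonicity, the mean of $\langle Y,z-x\rangle/\epsilon-\kappa(x)$ bounds the reward of $x$ from above, up to $O(\epsilon)$. By (2), it exceeds the reward that we collect by at most $O(\epsilon)$. We would then face a bandit problem with $N$ arms, and the regret would be about $\epsilon T+\sqrt{NT}$.

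We do not know the simplices, and they change from round to round. However, the argument uses them only through certain convex inequalities, and we can impose those directly.

Fix a round, and drop the index $t$. Let $q$ be a probability vector on the experts with positive entries, and let $y_i:=(1-\epsilon)x_i$. A *rounding* $\Lambda$ assigns to each expert $i$ a probability vector $\Lambda(i,\cdot)$ on $\Gamma$. With the convention $0/0=0$, define
$$
P(z):=\sum_iq_i\Lambda(i,z),\qquad\omega(i,z):=8+\frac{2|z-y_i|^2}{h},\qquad V(i):=\sum_{z\in\Gamma}\frac{\Lambda(i,z)^2\,\omega(i,z)}{P(z)}.
$$
We require that
$$
\Big|\sum_z\Lambda(i,z)z-y_i\Big|\le16h\quad\text{and}\quad\sum_z\Lambda(i,z)|z-y_i|^2\le16h\qquad\text{for all }i,\tag{3}
$$
$$
\sum_iq_iV(i)\le50N,\tag{4}
$$
$$
\sum_{i,z}q_i\Lambda(i,z)\langle g(z),z-y_i\rangle\le16h\qquad\text{for all }g\in\mathcal G.\tag{5}
$$
Condition (4) takes the place of the requirement that only $N$ vertices be used. Condition (5) says that the rounding is good for all agents at once.

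**Lemma 9.** *For every $q$ and every $x_1,\dots,x_M\in K$, a rounding satisfying (3)–(5) exists and can be found with $\mathrm{poly}(M,|\Gamma|,d,1/h)$ operations.*

We prove this lemma in Section 2.3. We can now state the algorithm.

> **Algorithm 1** (monotone bandits)
>
> Set $\eta:=\epsilon_0^{d+1}$, and $W_1(i):=1$ for all $i$. For $t=1,\dots,T$:
>
> **Part I.** Let $q_t:=W_t/\sum_iW_t(i)$. Find a rounding $\Lambda_t$ satisfying (3)–(5) for $q_t$ and the current recommendations. Compute $P_t$ and $V_t$.
>
> **Part II.** Draw $Z_t\sim P_t$, play it, and observe $Y_t$. For each $i$, set
> $$\hat r_t(i):=\frac{\Lambda_t(i,Z_t)}{P_t(Z_t)}\left(\frac{\langle Y_t,Z_t-x_{t,i}\rangle}{\epsilon}-\kappa(x_{t,i})\right),$$
> $$\mu_t(i):=\begin{cases}\big(1+\eta\hat r_t(i)+\eta^2\hat r_t(i)^2\big)\,e^{\eta^2V_t(i)}&\text{if }\eta V_t(i)\le1,\\ e^{6\eta}&\text{otherwise,}\end{cases}$$
> and update $W_{t+1}(i):=W_t(i)\,\mu_t(i)$.

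All the weights stay positive. Passing exponential weights through a kernel is an idea of Bubeck, Eldan and Lee [BEL21], and choosing the exploration by a convex program follows Lattimore and Szepesvári [LS20]. The update combines the variance bonus of Exp3.P [ACFS02] with Catoni's truncation [Cat12].

We now analyze the algorithm. Let $\mathbb E_t$ denote expectation given everything that precedes the draw of $Z_t$, including nature's choice in round $t$. Put
$$
R_t(i):=\mathbb E_t\hat r_t(i)=\frac1\epsilon\sum_z\Lambda_t(i,z)\langle g_t(z),z-x_{t,i}\rangle-\kappa(x_{t,i}),\qquad A_t:=\mathbb E_tX_t=\sum_zP_t(z)r_t(z).
$$
Since $z-x_{t,i}=(z-y_{t,i})-\epsilon x_{t,i}$, the bracket in $\hat r_t(i)$ has absolute value at most $2+|Z_t-y_{t,i}|/\epsilon$. Together with (3), this gives
$$
|R_t(i)|\le6,\qquad\mathbb E_t\,\hat r_t(i)^2\le V_t(i).\tag{6}
$$

The first point is that $R_t$ is optimistic for every expert, but only slightly so on average.

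**Lemma 10.** *If $x^*\in K$ and $|x^*-x_{t,i}|\le h$, then $R_t(i)\ge r_t^+(x^*)-19\epsilon$. Moreover, $\sum_iq_t(i)R_t(i)\le A_t+26\epsilon$.*

*Proof.* We drop the index $t$. Let $a$ attain the maximum in (1) at $x^*$, and let $\bar z:=\sum_z\Lambda(i,z)z$. Then
$$
\sum_z\Lambda(i,z)\langle g(z),z-x_i\rangle\ge\sum_z\Lambda(i,z)\langle g(z),z-x^*\rangle-h\ge\langle a,\bar z-x^*\rangle-h.
$$
Write $\bar z-x^*=(\bar z-y_i)+(1-\epsilon)(x_i-x^*)-\epsilon x^*$. By (3), the right-hand side above is at least $-\epsilon\langle a,x^*\rangle-18h$. Dividing by $\epsilon$ and using $\kappa(x_i)\le\kappa(x^*)+\epsilon$ proves the first claim.

For the second claim, observe that
$$
\frac{\langle g(z),z-x_i\rangle}{\epsilon}-\kappa(x_i)=\frac{\langle g(z),z-y_i\rangle}{\epsilon}-\langle g(z),x_i\rangle-\kappa(x_i)\le\frac{\langle g(z),z-y_i\rangle}{\epsilon}+r(z)+2|z-x_i|.
$$
Average this with the weights $q_i\Lambda(i,z)$. The restriction of $g$ to $\Gamma$ lies in $\mathcal G$, so (5) bounds the first term by $16\epsilon$. The second term averages to $A$. By (3), the average of $|z-x_i|$ is at most $4\epsilon+\epsilon$. ∎

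The second point is that the multipliers behave like $e^{\eta R_t(i)}$. The short calculation is in Appendix A.2.

**Lemma 11.** *For all $t$ and $i$,*
$$
\mathbb E_t\big[e^{\eta R_t(i)}/\mu_t(i)\big]\le1\qquad\text{and}\qquad\mathbb E_t\,\mu_t(i)\le1+\eta R_t(i)+18\eta^2V_t(i).
$$

By the first inequality, $\exp\big(\eta\sum_{s\le t}R_s(i)\big)/W_{t+1}(i)$ is a nonnegative supermartingale starting at $1$. Markov's inequality and a union bound show that, with probability at least $1-\delta/3$,
$$
\eta\sum_tR_t(i)\le\log W_{T+1}(i)+\log(3M/\delta)\qquad\text{for all }i.\tag{7}
$$
By the second inequality, Lemma 10 and (4),
$$
\mathbb E_t\,\frac{\sum_iW_{t+1}(i)}{\sum_iW_t(i)}\le\exp\big(\eta(A_t+26\epsilon)+900\eta^2N\big).
$$
So, in the same way, with probability at least $1-\delta/3$,
$$
\log\sum_iW_{T+1}(i)\le\log(3M/\delta)+\eta\sum_tA_t+26\eta\epsilon T+900\eta^2NT.\tag{8}
$$
Finally, the Azuma–Hoeffding inequality gives $\sum_tA_t\le\sum_tX_t+\sqrt{8TL}$ with probability at least $1-\delta/3$.

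On the intersection of these three events, (7), (8) and the first claim of Lemma 10 yield
$$
\sum_tr_t^+(x_t^*)-\sum_tX_t\le45\epsilon T+900\eta NT+\frac{2L}{\eta}+\sqrt{8TL}.
$$
Our parameters satisfy $N=(d+2)2^{-d}\epsilon_0^{-d}\le2\epsilon_0^{-d}$, $\eta=\epsilon_0^{d+1}$ and $L=\epsilon_0^{d+2}T$. Hence each of the four terms is at most $C\epsilon_0T$. This proves Theorem 6.

To deduce Theorem 1, use the problem of Lemma 7 with $L:=\log(3T^2/\delta)$. If $\epsilon>1$, the claim follows from the trivial bound $\mathcal R_T\le2T$. Otherwise, take the net $\Gamma$ of Lemma 7, and for each of its points take an expert who always recommends that point. Then
$$
M=|\Gamma|\le(5/h)^m\le\epsilon_0^{-2m}\le T^2,
$$
so our choice of $L$ is allowed and the running time is $\mathrm{poly}(T,m)$. For every contract $f$, the point $z(f)$ is within $h$ of some expert. Theorem 6 and Lemma 7 now give $\mathcal R_T\le C\sqrt m\,\epsilon_0T$ with probability at least $1-\delta$. ∎

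### 2.3 On Lemma 9: one rounding for all agents

Counting vertices is not a convex operation. The quantity in (4) is convex, and it is small whenever the number of vertices is small. This lets us combine the unknown simplices of different agents.

Let $\mathcal K$ be the set of roundings that satisfy (3) with the smaller right-hand sides $8h$ and $15h$, and satisfy (4) with $40N$. The function $(s,u)\mapsto s^2/u$ is convex for $u>0$, and $P$ is linear in $\Lambda$. Therefore $\sum_iq_iV(i)$ is convex in $\Lambda$. It is also continuous, because $q_i\Lambda(i,z)^2/P(z)\le\Lambda(i,z)$. Thus $\mathcal K$ is convex and compact, as is $\mathcal G$.

Fix $g\in\mathcal G$. Let $\Lambda(i,\cdot)$ be the measure that Theorem 8 gives for $y_i$. All these measures are supported on the same set $\mathcal Z$. By (2), for every $i$ and $z$,
$$
\Lambda(i,z)\,\omega(i,z)\le\sum_{z'}\Lambda(i,z')\,\omega(i,z')\le8+30\le40.
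$$
Consequently,
$$
\sum_iq_iV(i)\le40\sum_{z\in\mathcal Z}\frac{\sum_iq_i\Lambda(i,z)}{P(z)}\le40N.
$$
So $\Lambda\in\mathcal K$. By (2), the left-hand side of (5) is at most $6h$ for this particular $g$.

The left-hand side of (5) is bilinear in $(\Lambda,g)$. By the minimax theorem, there is therefore a single $\Lambda^*\in\mathcal K$ for which it is at most $6h$ for *all* $g\in\mathcal G$. This proves existence. Appendix A.3 uses the slack in the constants to find a solution in polynomial time. ∎

## A Proofs of Missing Parts

### A.1 Proof of Theorem 8

We choose the vertices so that the points $z+g(z)$ are evenly spread, as in Minty's parametrization [Min62] and Dudley's approximation of convex bodies [Dud74]. Since $g$ may jump, we solve $z+g(z)=s$ only in a randomized sense, by the minimax argument of [FH21].

**Choosing the vertices.** Let $\mathcal N$ be an $\epsilon$-net of $3B_d$ with at most $(1+6/\epsilon)^d\le(7/\epsilon)^d$ points. For $s\in\mathcal N$, put $F_s(z):=g(z)+z-s$, so that $|F_s|\le5$ on $\Gamma$. For each $y\in K$, a nearest point $z\in\Gamma$ satisfies $\langle F_s(z),z-y\rangle\le5h$. By the minimax theorem, there is a probability measure $\pi_s$ on $\Gamma$ such that
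$$
\mathbb E_{\pi_s}\langle F_s(z),z-y\rangle\le5h\qquad\text{for all }y\in K.\tag{9}
$$
Condition (9) depends on $\pi_s$ only through the mean of the vector $(\langle F_s(z),z\rangle,F_s(z))\in\mathbb R^{d+1}$. By Carathéodory's theorem, we may take $\pi_s$ to have at most $d+2$ atoms. Let $\mathcal Z$ be the union of the supports of all the $\pi_s$. Then $|\mathcal Z|\le N$.

**Choosing the simplex.** Fix $y\in K$. Given $\theta\in2B_d$, pick $s\in\mathcal N$ such that $e:=s-y-\theta$ satisfies $|e|\le\epsilon$. Since $g(z)-\theta+(z-y)=F_s(z)+e$, inequality (9) gives
$$
\mathbb E_{\pi_s}\big[\langle g(z)-\theta,z-y\rangle+|z-y|^2\big]\le5h+\mathbb E_{\pi_s}\langle e,z-y\rangle\le\tfrac{11}2h+\tfrac12\mathbb E_{\pi_s}|z-y|^2.
$$
Hence, for each $\theta\in2B_d$, some probability measure on $\mathcal Z$ satisfies
$$
\mathbb E\big[\langle g(z)-\theta,z-y\rangle+\tfrac12|z-y|^2\big]\le\tfrac{11}2h.
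$$
By the minimax theorem, one measure $\pi$ on $\mathcal Z$ satisfies this for all such $\theta$. For this measure, write
$$
G:=\mathbb E\langle g(z),z-y\rangle,\qquad S:=\mathbb E|z-y|^2,\qquad b:=|\mathbb Ez-y|.
$$
Maximizing over $\theta$, we obtain
$$
G+\tfrac12S+2b\le\tfrac{11}2h.\tag{10}
$$
Now minimize $G+\frac12S$ over the probability measures on $\mathcal Z$ with the same mean as $\pi$. This is a linear program, and a basic optimal solution has affinely independent support. Replacing $\pi$ by that solution preserves (10).

**Separating the three terms.** Take $y'\in\Gamma$ with $|y'-y|\le h$. By monotonicity,
$$
G\ge\mathbb E\langle g(z),z-y'\rangle-h\ge\langle g(y'),\mathbb Ez-y'\rangle-h\ge-b-2h.
$$
Substituting in (10) gives $\frac12S+b\le\frac{15}2h$. Also, (10) itself gives $G\le\frac{11}2h$. These bounds imply (2). ∎

### A.2 Proof of Lemma 11

We drop $t$ and $i$ from the notation. Note that $\eta\le1/6$, so $\eta|R|\le1$ by (6).

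Suppose first that $\eta V>1$. Then $\mu=e^{6\eta}\ge e^{\eta R}$, and
$$
e^{6\eta}\le1+12\eta\le1+\eta R+18\eta\le1+\eta R+18\eta^2V.
$$

Suppose now that $\eta V\le1$, and put $u:=\eta\hat r$. We have $(1+u+u^2)(1-u+u^2)=1+u^2+u^4\ge1$. Therefore, by (6),
$$
\mathbb E_t\frac1{1+u+u^2}\le1-\eta R+\eta^2V\le e^{-\eta R+\eta^2V},
$$
which is the first claim. Since $\eta^2V\le1/6$, we also have
$$
\mathbb E_t\,\mu\le(1+\eta R+\eta^2V)(1+2\eta^2V)\le1+\eta R+7\eta^2V.\qquad∎
$$

### A.3 The running time in Lemma 9

Conditions (3)–(5) define a convex set of roundings, in $M|\Gamma|$ variables. Conditions (3) and (4) are explicit. To separate (5), we maximize a linear function over $\mathcal G$. This is a second-order cone program with $d|\Gamma|$ variables and $O(|\Gamma|^2)$ constraints, and additive accuracy $h$ is enough.

It remains to check that the feasible set is not too small. For an arbitrary rounding $\Lambda'$, the left-hand sides in (3) are at most $2$ and $4$. The left-hand side in (4) is at most $|\Gamma|\max\omega\le16|\Gamma|/h$, and the one in (5) is at most $2$. Let $\gamma:=h/(4|\Gamma|)$, and let $\Lambda^*$ be the rounding of Section 2.3. By convexity, $(1-\gamma)\Lambda^*+\gamma\Lambda'$ satisfies (3) and (4) for every $\Lambda'$. It also satisfies (5), with $7h$ in place of $16h$.

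Thus the feasible set contains a copy of the set of all roundings, scaled by $\gamma$. In particular it contains a ball of inverse polynomial radius in their affine hull. The ellipsoid method [GLS88] therefore finds a feasible point in polynomial time. ∎

## B Proof of Theorem 2

We construct an agent for which a whole cube of contracts is optimal, and then hide a small improvement somewhere in that cube. As in Lemma 7, we write $x=x(f)$ for the payment differences. Let $c:=1/(4m)$. Define the convex function $u$ by $u(0)=0$ and
$$
u'(s)=\begin{cases}c&s\le0,\\ c/(1-s)&0\le s\le1/2,\\ 2c&s\ge1/2,\end{cases}
$$
and let $U(x):=\sum_{j=1}^mu(x_j)$.

**The agents.** Let $\epsilon\le1/64$. Choose $n:=\lfloor1/(8\epsilon)\rfloor^m\ge\max\{4,(16\epsilon)^{-m}\}$ disjoint cubes $Q_\zeta=\zeta+(-\epsilon,\epsilon)^m$ inside $[1/8,3/8]^m$. Fix a smooth function $\psi$, compactly supported in $(-1,1)^m$, with $\nabla\psi(0)=e_1$. Put
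$$
U_\zeta(x):=U(x)+\gamma\epsilon^2\,\psi\big((x-\zeta)/\epsilon\big).
$$
On $[1/8,3/8]^m$ we have $\nabla^2U\succeq cI$, $\nabla U\in[8c/7,8c/5]^m$ and $U\ge1/32$. So for a small enough $\gamma=\gamma(m)>0$, the function $U_\zeta$ is convex and differentiable, its gradient lies in $[c,2c]^m$, and it is positive on $Q_\zeta$.

Agent $\zeta$ has one action for each $p\in[c,2c]^m$. This action produces outcome $j\ge1$ with probability $p_j$, and its cost is $\sup_x\{\langle p,x\rangle-U_\zeta(x)\}$, which is finite and nonnegative. The agent also has a free action that always produces outcome $0$, and it prefers this action in ties. By the Fenchel–Young inequality, it takes the free action if $U_\zeta(x)\le0$, and the action $\nabla U_\zeta(x)$ otherwise. Define the *base agent* in the same way from $U$. The two agents respond identically whenever $x\notin Q_\zeta$.

**The payoffs.** We have $u'(s)(1-s)\le c$ for $s\ge0$, with equality on $[0,1/2]$. If $x_j<0$, then $u'(x_j)(1-x_j)\le c(1+f(0))$. So against the base agent, every contract has expected payoff at most
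$$
-f(0)+mc\,(1+f(0))\le1/4.
$$
Against agent $\zeta$, the contract $(0,\zeta)$ has expected payoff $1/4+\gamma\epsilon(1-\zeta_1)\ge1/4+\gamma\epsilon/2$. Let $T_\zeta$ be the number of rounds in which $x(f_t)\in Q_\zeta$. It follows that
$$
\mathbb E_\zeta\mathcal R_T\ge\frac{\gamma\epsilon}2\,(T-\mathbb E_\zeta T_\zeta).\tag{11}
$$

**The change of measure.** Choose $\zeta$ such that $\mathbb E_{\rm base}T_\zeta\le T/n$. For $x\in Q_\zeta$, the outcome probabilities of the two agents are all at least $c$, and they differ by at most $C(m)\epsilon$. By the chain rule, the Kullback–Leibler divergence from the base law of the history to its law under agent $\zeta$ is at most
$$
C(m)\,\epsilon^2T/n\le C(m)\,16^m\epsilon^{m+2}T.
$$
Take $\epsilon=c(m)T^{-1/(m+2)}$, with $c(m)$ small enough that this is at most $1/16$. Pinsker's inequality gives $\mathbb E_\zeta T_\zeta\le T/4+T/4$, and (11) completes the proof. ∎

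## C Proof of Proposition 3

Let $c:=1/(4m)$, $\alpha:=8\epsilon/c\le1$ and $\mathbf 1:=(1,\dots,1)\in\mathbb R^m$. For $x^*\in[0,1/2]^m$, let $u_1,\dots,u_m$ be an orthonormal basis with $u_1=(\mathbf 1-x^*)/|\mathbf 1-x^*|$. Consider the agent whose actions have the following probabilities for the outcomes $1,\dots,m$:
$$
0,\qquad p^*:=2c\mathbf 1,\qquad p^*-\tfrac c2(\alpha u_1\pm u_j)\quad(2\le j\le m).
$$
The cost of action $p$ is $\langle p,x^*\rangle$.

Under a contract $f$ with $x=x(f)$, the agent maximizes $\langle p,x-x^*\rangle$, and this maximum is nonnegative. The principal's expected payoff is
$$
\langle p,\mathbf 1-x^*\rangle-\langle p,x-x^*\rangle-f(0).
$$
The first term is at least $2\epsilon$ larger for $p^*$ than for any other action. The contracts $(0,x^*+\rho u_1)$ induce $p^*$, so letting $\rho\downarrow0$ shows that the optimal payoff is $\langle p^*,\mathbf 1-x^*\rangle$. Hence an $\epsilon$-optimal contract must induce $p^*$ and satisfy $\langle p^*,x-x^*\rangle\le\epsilon$.

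For such a contract, write $x-x^*=\rho u_1+\xi$ with $\xi\perp u_1$. Since $p^*$ is a best response, $|\langle\xi,u_j\rangle|\le\alpha\rho$ for all $j\ge2$. Since $\langle p^*,u_1\rangle\ge c(m)$, for small $\epsilon$ we obtain
$$
0\le\rho\le C(m)\epsilon,\qquad|\xi|\le C(m)\epsilon^2.
$$
It follows that $\mathbf 1-x^*=\lambda(\mathbf 1-x+\xi)$ for some $\lambda\in[1,1+C(m)\epsilon]$. So $x^*$ lies within $C(m)\epsilon^2$ of a segment of length at most $C(m)\epsilon$ that depends only on $x$.

A given contract is therefore $\epsilon$-optimal only for a set of parameters $x^*$ of volume at most $C(m)\epsilon^{2m-1}$. These sets must cover $[0,1/2]^m$, which proves the claim. ∎
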